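\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cR{\mathcal{R}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}
\def\1{\mathbf{1}}
\def\qed{\rule{0.2cm}{0.2cm}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Homogenization of the BGK and viscous approximations to scalar
conservation laws with random discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the BGK and viscous approximations to a scalar conservation law
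whose flux is a measurable, stationary ergodic function of time and space,
varying at the scale of the approximation. In every dimension we construct a
deterministic effective flux and prove that, almost surely, solutions which
start in local equilibrium converge to the entropy solution of the effective
equation. In dimension one, all initial data are allowed. In dimension two, some
restriction is necessary: we construct a medium in which the solutions of a
Riemann problem have no limit.
\end{abstract}

\noindent{\it Keywords}: scalar conservation laws -- discontinuous flux --
BGK model -- stochastic homogenization
\medskip

\noindent{\bf Mathematics Subject Classification}: 35L65 -- 35B27 -- 35R60 -- 35F21

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{bgk}
\partial_t f^\eps+\xi\cdot\nabla_x f^\eps
=\frac{M(y/\eps,u^\eps,\xi)-f^\eps}{\eps},\quad u^\eps=\<f^\eps\>,
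\quad y=(t,x)\in Q,\ |\xi|<c,
\end{equation}
together with its parabolic counterpart
\begin{equation}\label{visc}
\partial_t u^\eps+\dv_x F(y/\eps,u^\eps)=\eps\Delta_x u^\eps,\quad y\in Q.
\end{equation}
Here $Q=]0,+\infty[\times\R^d$ and $\<\cdot\>$ is the average over the ball
$|\xi|<c$ of $\R^d$. The flux $F\colon\R^{1+d}\times[0,1]\to\R^d$, which we call
the {\it medium}, is measurable and satisfies
\begin{equation}\label{H}
|F(y,u)-F(y,v)|\leq L|u-v|,\quad F(y,0)=0,\quad F(y,1)=F_*,
\end{equation}
where $L>0$ and $F_*\in\R^d$ are fixed. The function $M$ is given by
\[
M(y,u,\xi)=u+\kappa\,\xi\cdot F(y,u),\quad c=2(d+2)L,\quad \kappa=(d+2)/c^2,
\]
so that $\<M\>=u$, $\<\xi M\>=F$ and $\frac12\leq\partial_uM\leq\frac32$ (see
\cite{Bou} for models of this type). The medium is random, and its law $\PP$ is
invariant and ergodic under the translations of $\R^{1+d}$. Time-independent
media are a special case. We assume no regularity in $y$, no condition on
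$\dv_xF$, no convexity in $u$ and no mixing property.
\bigskip

Both equations are approximations to
\begin{equation}\label{scl}
\partial_t u+\dv_xF(y/\eps,u)=0.
\end{equation}
The theory of conservation laws with discontinuous flux describes such
approximations when the medium is held fixed. Berthelin and Vovelle \cite{BV}
studied a BGK model for the flux $k(x)A(u)$ with a single jump of $k$. For the
viscous approximation we refer to \cite{AKR} and, for more general families of
interfaces, to \cite{BGS,Mit}. The porous media which motivate this theory
contain a great many interfaces, irregularly placed, and one wants to know which
conservation law holds on the large scale.

For \eqref{visc} in a regular periodic medium, the answer is due to Dalibard
\cite{D1,D2}. It rests on a family of stationary solutions, one for each mean
value. In a random medium such a family need not exist. For \eqref{scl}, see
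\cite{D3} in the periodic case and \cite{AF} for almost periodic fluxes of
special structure. When $d=1$, the primitive of $u^\eps$ solves a
Hamilton--Jacobi equation, and stochastic homogenization is known for convex
Hamiltonians depending on $(t,x)$ \cite{KV} and for non-convex ones independent
of $t$ \cite{ATY,Gao,DKY}. We know of no result for a general random flux when
$d\geq2$, nor, when $d=1$, for a non-convex flux which is merely ergodic in
$(t,x)$.
\medskip

Our goal is to treat an arbitrary law $\PP$. The properties of
\eqref{bgk} and \eqref{visc} that we need are established in
Section~\ref{sec:bgk}. In Section~\ref{sec:limit} we classify the statistically
stationary solutions (Theorem~\ref{th:eq}). Their densities form a closed set
$\cR\subset[0,1]$ containing $0$ and $1$, and their mean currents define an
effective flux $\bar F$. In Section~\ref{sec:cv} we show that, almost surely,
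every limit of solutions is a generalized solution of
\begin{equation}\label{eff}
\partial_tu+\dv_x\bar F(u)=0
\end{equation}
(Theorem~\ref{th:loc}). We deduce our main result, Theorem~\ref{th:cv}:
$u^\eps$ converges to the entropy solution of \eqref{eff}
\begin{itemize}
\item in every dimension, for data in local equilibrium, among which are all
indicator functions;
\item for all data, if $d=1$ or if $\bar F$ is genuinely nonlinear.
\end{itemize}
For $d=1$ this extends to the inviscid equation with a uniformly continuous flux
(Corollary~\ref{cor:inv}). In Section~\ref{sec:ex} we show that convergence for
all data is false when $d=2$, even in a time-independent medium
(Theorem~\ref{th:ex}).
\medskip

The proof of convergence does not require the cell problem to be solvable for
every mean value: a density for which it has no solution is never observed at
the mesoscopic scale. Several ideas come from attractive particle systems. The
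ordering of stationary couplings is due to Liggett \cite{Lig}, and its
combination with measure-valued solutions to Rezakhanlou \cite{Rez}, in a case
where the invariant measures are explicit. A closed set of densities with an
interpolated flux is used in dimension one by Bahadoran, Guiol, Ravishankar and
Saada \cite{BGRS}, together with the macroscopic stability of Bramson and
Mountford \cite{BM}, of which \eqref{macro} below is an analogue. See also
\cite{DDGLR} for the ordering of invariant measures of stochastic conservation
laws on the line, and \cite{AP,D1} for entropies built on stationary solutions.
\bigskip

Two remarks are in order.
\begin{itemize}
\item In \cite{BV} the coefficient sits in the transport term
$\partial_x(k(x)a(\xi)f)$. We place it in $M$ instead, because we need the
saturated state $u=1$ to be an exact kinetic solution, which it is not for that
transport term when $k$ jumps. No result of \cite{BV} is used.
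\item Like Ziliotto's counterexample for non-convex Hamilton--Jacobi equations
\cite{Zil}, the medium of Theorem~\ref{th:ex} has infinitely many scales. We do
not know whether convergence holds for all data when $d\geq2$ and $\PP$ has a
finite range of dependence.
\end{itemize}

{\bf Notation} We treat the two equations together; $\cR$ and $\bar F$ may depend
on which one is considered. We set $M_1(\xi)=M(y,1,\xi)$. For \eqref{visc} we
agree that $f=u$, $M=u$, $M_1=1$, $\kappa=1$, and that $\<\cdot\>$ is the
identity. All data and solutions satisfy $0\leq f\leq M_1$. We write $\dv$ for
the divergence in $y$, $\tau_yh=h(y+\cdot)$, and $\wto$ for convergence in the
sense of distributions. We fix $\rho\in C^\infty_c(\R^{1+d})$, non-negative and
of integral $1$, and set $\rho_r=r^{-1-d}\rho(\cdot/r)$.

\section{The BGK equation}\label{sec:bgk}

In this section $\eps=1$. The general case is recovered by setting
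$f^\eps(y)=f(y/\eps)$, and the fields $\cJ,\cK$ below are rescaled in the same
way.

\subsection{The Cauchy problem}

Let $u=\<f\>$ and $v=\<g\>$. Let $\beta=(F(y,u)-F(y,v))/(u-v)$, with $\beta=0$
where $u=v$. We define the current $\cJ(f)=(u,J)$ and the field $\cK(f,g)$ by
\begin{align*}
J&=\<\xi f\>,&\cK(f,g)&=\big(\<|f-g|\>,\<\xi|f-g|\>\big)&&\mbox{for \eqref{bgk}},\\
J&=F(y,u)-\nabla_xu,&\cK(f,g)&=\big(|u-v|,\beta|u-v|-\nabla_x|u-v|\big)&&\mbox{for \eqref{visc}}.
\end{align*}
In both cases,
\begin{equation}\label{ord}
f\geq g\quad\Longrightarrow\quad\cK(f,g)=\cK(g,f)=\cJ(f)-\cJ(g).
\end{equation}

\begin{proposition}\label{prop:cauchy}
For every datum $f_0$ there is a unique solution
$f\in C([0,+\infty[;L^1_{loc})$. On bounded time intervals it is a Lipschitz
function of $F$ for the $L^\infty$ norms. Ordered data give ordered solutions.
Moreover:
\begin{enumerate}
\item $\dv\cJ(f)=0$, and $J-F(y,u)$ is the divergence of a bounded field;
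\item $\dv\cK(f,g)\leq0$ wherever $f$ and $g$ are solutions in the same medium.
\end{enumerate}
\end{proposition}

{\bf Proof:} Eq.~\eqref{bgk} is equivalent to
\begin{equation}\label{duh}
f(t,x,\xi)=e^{-t}f_0(x-t\xi,\xi)+\int_0^te^{-s}[M(\cdot,u,\xi)](t-s,x-s\xi)\,ds.
\end{equation}
The right-hand side preserves the bounds $0\leq f\leq M_1$. Picard iteration and
Gronwall's lemma give existence, uniqueness and the dependence on $F$. Item~1
follows by averaging \eqref{bgk} against $1$ and $\xi$. The difference $w=f-g$
satisfies
\begin{equation}\label{lin}
\partial_tw+\xi\cdot\nabla_xw+w=m\<w\>,\quad
m=1+\kappa\,\xi\cdot\beta\geq\tfrac12,\quad\<m\>=1.
\end{equation}
Multiplying by $\sgn w$ and averaging, we get
\begin{equation}\label{diss}
\dv\cK(f,g)=\<m\sgn w\>\<w\>-\<|w|\>\leq-2\min\big(\<w^+\>,\<w^-\>\big).
\end{equation}

For \eqref{visc}, extend $F$ by constants outside $[0,1]$. The gradient of the
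heat kernel has $L^1$ norm $O(t^{-1/2})$, so Duhamel's formula gives existence,
uniqueness and the dependence on $F$. Bounded solutions obey uniform interior
bounds in $L^2_tH^1_x$ and in a H\"older space. The difference $w=u-v$ satisfies
\begin{equation}\label{linv}
\partial_tw+\dv_x(\beta w)=\Delta_xw,\quad|\beta|\leq L,
\end{equation}
and item~2 is Kato's inequality.

In both cases, order is preserved because
$\cK(f,g)+\cJ(f)-\cJ(g)$ has non-positive divergence: test against an
exponentially decaying weight and use Gronwall's lemma. For \eqref{visc},
comparison with the solutions $0$ and $1$ gives $0\leq u\leq1$. \qed
\medskip

Two consequences for the rescaled solutions will be used often. By item~1,
\begin{equation}\label{JF}
J^\eps-F(y/\eps,u^\eps)\wto0,
\end{equation}
and the maps $t\mapsto u^\eps(t)$ are equicontinuous in the weak topology. By
item~2, for $s<t$ and as $\eps\to0$,
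\begin{equation}\label{cone}
\int_{|x-x_0|<r}\<|f^\eps-g^\eps|\>(t)\,dx\leq
\int_{|x-x_0|<r+c(t-s)}\<|f^\eps-g^\eps|\>(s)\,dx+o(1).
\end{equation}
For \eqref{cone}, the two media need only agree near the corresponding truncated
cone.

\subsection{Entire solutions}

A solution on the whole of $\R^{1+d}$ is called {\it entire}. Let $\Omega$ be the
set of media satisfying \eqref{H}, with the topology of
$L^1_{loc}(\R^{1+d};C([0,1]))$. It is a Polish space. Let $X$ be the set of
measurable functions $0\leq f\leq M_1$ defined for all $y\in\R^{1+d}$, with the
weak-star topology. It is compact and metrizable. Translations act continuously
on both spaces.

\begin{proposition}[Compactness]\label{prop:comp}
Let $(F_n,f_n)\to(F,f)$ in $\Omega\times X$, where $f_n$ is a solution in the
medium $F_n$ for $t>-T_n$, and $T_n\to+\infty$. Then $f_n\to f$ in $L^1_{loc}$,
and $f$ is an entire solution in the medium $F$.
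\end{proposition}

{\bf Proof:} For \eqref{visc}, use the interior H\"older bound. For \eqref{bgk},
both $f_n$ and $(\partial_t+\xi\cdot\nabla_x)f_n$ are bounded, so
$\<f_n\>\to\<f\>$ in $L^1_{loc}$ by the averaging lemma \cite{GLPS}. The
functions $M$ associated with $(F_n,\<f_n\>)$ therefore converge strongly. So
does $f_n$, by \eqref{duh} started at time $-T_n$, whose first term tends to $0$.
\qed

\begin{proposition}[Rigidity]\label{prop:rig}
Let $f,g$ be entire solutions in the same medium. If $\dv\cK(f,g)=0$, then
$f\leq g$ or $g\leq f$.
\end{proposition}

{\bf Proof:} For \eqref{bgk} we have
\[
(\partial_t+\xi\cdot\nabla_x+1)|w|=m\<w\>\sgn w\leq m\<|w|\>.
\]
By hypothesis the two sides of this inequality have the same average in $\xi$,
so they are equal. Thus $|w|$, and hence $w^+$ and $w^-$, solve \eqref{lin}. A
bounded entire solution $h\geq0$ of \eqref{lin} satisfies
\begin{equation}\label{pos}
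h(t,x,\xi)\geq\frac12\int_0^\infty e^{-s}\<h\>(t-s,x-s\xi)\,ds.
\end{equation}
Averaging gives $\<h\>\geq\Gamma*\<h\>$, where the kernel $\Gamma$ is positive
on $\{|x|<ct\}$. If $h\neq0$, then $\<h\>>0$ a.e.\ on a translate of this cone,
and by \eqref{pos} so is $h$. Any two such cones intersect. Since $w^+w^-=0$, one
of $w^\pm$ vanishes.

For \eqref{visc}, the hypothesis says that $w^+$ and $w^-$ solve \eqref{linv}.
By Harnack's inequality \cite{AS}, a non-negative solution which is positive at
one point is positive everywhere at later times. We conclude in the same way.
\qed

\section{The limit problem}\label{sec:limit}

\subsection{Equilibria and effective flux}

If $h$ is a stationary random field, or a derivative of one, we set
$\E h=\E[(h*\rho)(0)]$. By stationarity this does not depend on $\rho$, and it
vanishes when $h$ is a derivative.

\begin{definition}[State]
A state is a translation invariant probability measure on $\Omega\times X$,
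with first marginal $\PP$, under which $f$ is almost surely an entire solution
in the medium $F$. Its density is $\E\<f\>$.
\end{definition}

Since $\PP$ is ergodic, almost every ergodic component of a state is a state.

\begin{proposition}\label{prop:order}
Let $\pi$ be a translation invariant probability measure on
$\Omega\times X\times X$ under which $f$ and $g$ are entire solutions in the
medium $F$. Then, almost surely, $f\leq g$ or $g\leq f$.
\end{proposition}

{\bf Proof:} The random measure $-\dv\cK(f,g)$ is non-negative and has zero
expectation. It vanishes almost surely, and Proposition~\ref{prop:rig} applies.
\qed

\begin{theorem}[Equilibria]\label{th:eq}
The set $\cR$ of the densities of ergodic states is closed and contains $0$ and
$1$. For $k\in\cR$ there is exactly one ergodic state $\mu_k$ of density $k$. It
is the law of $(F,\phi_k[F])$ for a measurable map $\phi_k\colon\Omega\to X$. For
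every $y$ and all $k\leq l$ in $\cR$ we have, almost surely,
\[
\phi_k[\tau_yF]=\tau_y\phi_k[F],\qquad\phi_k[F]\leq\phi_l[F].
\]
\end{theorem}

{\bf Proof:} Let $\mu,\mu'$ be ergodic states with densities $k\leq l$. Draw $F$
according to $\PP$, and then $f$ and $g$ independently according to the
conditional laws of $\mu$ and $\mu'$ given $F$. The law $\pi$ of $(F,f,g)$ is
invariant. The event $N=\{g\leq f\}$ is invariant too, so the ergodic theorem
for $\mu$ and $\mu'$ gives
\[
0\leq\E\big[\1_N\<f-g\>\big]
=\lim_{R\to\infty}\E\big[\1_N(\<f-g\>*\rho_R)(0)\big]=(k-l)\pi(N)\leq0.
\]
Hence $f=g$ on $N$, and by Proposition~\ref{prop:order}, $f\leq g$ almost surely.

If $k=l$ we obtain $f=g$. Two conditionally independent variables which are equal
are a function of the conditioning variable. Thus $\mu=\mu'$ and $f=\phi_k[F]$.
The relation with $\tau_y$ expresses the invariance of $\mu$. We have $\phi_0=0$
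and $\phi_1=M_1$. Finally, let $k_n\in\cR$ converge monotonically to $k$. Then
$\phi_{k_n}$ converges almost surely to an entire solution which commutes with
translations. The corresponding state has density $k$, and it is ergodic because
$\PP$ is. \qed
\medskip

The components of $[0,1]\setminus\cR$ are called {\it gaps}. The {\it effective
flux} is defined by
\begin{equation}\label{Fbar}
\bar F(k)=\E\,F(\cdot,\<\phi_k\>)\ \mbox{ for }k\in\cR,\qquad
\bar F\mbox{ affine on the closure of each gap}.
\end{equation}
It is $L$-Lipschitz because the $\phi_k$ are ordered. By
Proposition~\ref{prop:cauchy}, $\E\cJ(\phi_k)=(k,\bar F(k))$.
\medskip

{\bf Remark:} Gaps occur in simple media. Consider \eqref{visc} with $d=1$ and
$F=b(x)u(1-u)$, where $b$ takes independent symmetric values $\pm1$ on the cells
of a randomly shifted lattice. An equilibrium solves $\phi'=b\phi(1-\phi)-j$ for a
constant $j$. Long runs of either sign force $j=0$. If $0<\phi<1$, then
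$\log(\phi/(1-\phi))$ has the increments of a random walk and cannot be
stationary. Thus $\cR=\{0,1\}$.

\subsection{Typical media and prepared data}

Fix a countable dense subset $\cR_0$ of $\cR$ which contains $0$, $1$ and the
endpoints of all gaps. We say that a medium $F$ is {\it typical} if it has entire
solutions $\phi_k$, $k\in\cR_0$, non-decreasing in $k$, with $\phi_0=0$ and
$\phi_1=M_1$, such that for every box $B\subset\R^{1+d}$,
\begin{equation}\label{typ}
\frac1{|B|}\int_B\delta_{\tau_{y/\eps}(F,\phi_k)}\,dy\longrightarrow\mu_k
\quad\mbox{weakly, as }\eps\to0.
\end{equation}
Almost every medium is typical: apply the multiparameter ergodic theorem to a
countable family of bounded continuous functions which determines weak
convergence. Translates of a typical medium are typical. In particular, a
time-independent periodic medium is typical for the uniform law on its
translates.

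Let $F$ be typical. For $k\in\cR$ we set
$\phi_k=\sup\{\phi_l;\ l\in\cR_0,\ l\leq k\}$, with the same definition for the
traces at $t=0$, and $\phi^\eps_k(y)=\phi_k(y/\eps)$. For $k\in\cR_0$,
\eqref{typ} gives $\<\phi_k^\eps\>\wto k$, and hence
$\<\phi^\eps_k\>(0,\cdot)\wto k$ by weak equicontinuity in time.

\begin{definition}[Prepared data]
Let $u_0\colon\R^d\to\cR$ be measurable. The data $f_0^\eps$ are prepared, with
profile $u_0$, if $f_0^\eps(x)-\phi^\eps_{u_0(x)}(0,x)\to0$ in $L^1_{loc}$.
\end{definition}

For instance, $f_0=\1_EM_1$ is prepared for every measurable $E\subset\R^d$,
whatever the law $\PP$. By the choice of $\cR_0$,
\begin{equation}\label{simple}
\begin{array}{c}
\mbox{a measurable $\cR$-valued function lies between two simple}\\
\mbox{$\cR_0$-valued functions whose difference is uniformly as small as we wish.}
\end{array}
\end{equation}
It follows that prepared data satisfy
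\begin{equation}\label{prep}
\<|f_0^\eps-\phi_k^\eps(0,\cdot)|\>\wto|u_0-k|,\quad k\in\cR_0.
\end{equation}
Indeed, by monotonicity in $k$, this holds for simple $\cR_0$-valued profiles,
and then in general by \eqref{simple}.

\subsection{Generalized solutions}

Let $\bar\cK(\lambda,k)=\sgn(\lambda-k)\,(\lambda-k,\bar F(\lambda)-\bar F(k))$ be
the Kruzhkov entropy pair of \eqref{eff}. If $]a,b[$ is a gap and
$k=\theta a+(1-\theta)b$ with $0<\theta<1$, then
\begin{equation}\label{gap}
\bar\cK(\lambda,k)=\theta\bar\cK(\lambda,a)+(1-\theta)\bar\cK(\lambda,b)
\quad\mbox{for all }\lambda\in\cR.
\end{equation}

\begin{definition}[Generalized solution]
A Young measure $\nu\colon Q\to[0,1]$ is a generalized solution of \eqref{eff} if
$\dv\int\bar\cK(\lambda,k)\,d\nu_y(\lambda)\leq0$ in $Q$ for all $k\in[0,1]$. It
has the datum $u_0$ if, for all $k\in[0,1]$ and all non-negative
$\varphi\in C_c^\infty(\overline Q)$,
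\begin{equation}\label{gen}
\int_Q\int\bar\cK(\lambda,k)\,d\nu_y(\lambda)\cdot\nabla_y\varphi\,dy
+\int_{\R^d}|u_0-k|\,\varphi(0,x)\,dx\geq0.
\end{equation}
\end{definition}

We call $\bar F$ {\it genuinely nonlinear} if, for every
$\zeta\in\R^d\setminus\{0\}$, the function $\zeta\cdot\bar F$ is affine on no
non-trivial interval. We shall use four known results, all valid for a Lipschitz
flux.
\begin{itemize}
\item[(a)] A generalized solution with datum $u_0$ is $\delta_u$, where $u$ is the
entropy solution with that datum \cite{DiP,Sze}.
\item[(b)] Suppose that $\bar F$ is genuinely nonlinear, $0\leq u_n\leq1$, and
$\dv\bar\cK(u_n,k)$ is precompact in $H^{-1}_{loc}$ for every $k$. Then $(u_n)$ is
precompact in $L^1_{loc}$ \cite{Pan2}.
\item[(c)] If $\delta_u$ is a generalized solution, then $u$ has a strong
$L^1_{loc}$ trace at $t=0$ \cite{Pan1}.
\item[(d)] If $d=1$ and $u$ is an entropy solution, its potential, defined by
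$\partial_xU=u$ and $\partial_tU=-\bar F(u)$, is the viscosity solution of
$\partial_tU+\bar F(\partial_xU)=0$ \cite{KR}.
\end{itemize}

\section{Convergence of the approximations}\label{sec:cv}

\begin{theorem}[Local equilibrium]\label{th:loc}
Let $F$ be typical and $\eps_n\to0$. Let $f^n$ be solutions with $\eps=\eps_n$
and arbitrary data, and write $\phi^n_k=\phi_k^{\eps_n}$. Along a subsequence,
there are $r_n\to0$ with $r_n/\eps_n\to+\infty$ such that
$\bar u^n=\<f^n\>*\rho_{r_n}$ satisfies, in $L^1_{loc}(Q)$ and for all
$k\in\cR_0$,
\begin{equation}\label{block}
\dist(\bar u^n,\cR)\to0,\qquad
\cK(f^n,\phi^n_k)*\rho_{r_n}-\bar\cK(\bar u^n,k)\to0.
\end{equation}
The Young measure $\nu$ of $(\bar u^n)$ is supported in $\cR$, it is a generalized
solution of \eqref{eff}, and
\begin{equation}\label{Klim}
\cK(f^n,\phi^n_k)\wto\int\bar\cK(\lambda,k)\,d\nu(\lambda),\quad k\in\cR_0.
\end{equation}
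\end{theorem}

{\bf Proof:} Fix $k\in\cR_0$ and a compact box $B\subset Q$. Let
$f_n(y)=f^n(\eps_ny)$, extended by $0$ for $t<0$.
\medskip

{\bf Step 1. Empirical measures.} On $\Omega\times X\times X$ we consider
\[
\pi_n=\frac1{|B|}\int_B\delta_{\tau_{y/\eps_n}(F,f_n,\phi_k)}\,dy.
\]
By \eqref{typ} and the compactness of $X$, this sequence is tight. Let $\pi$ be
the limit of a subsequence. A fixed translation changes $\pi_n$ by $O(\eps_n)$ in
total variation, so $\pi$ is invariant. Under $\pi_n$ the last two components are
solutions for $t>-T_n$, with $T_n\to+\infty$. By Skorokhod's theorem we may
realize the convergence $\pi_n\to\pi$ almost surely. Proposition~\ref{prop:comp}
then shows that these two components converge in $L^1_{loc}$ to entire solutions
$f$ and $g$. Under $\pi$, the law of the medium and $f$ is a state, and the law of
the medium and $g$ is $\mu_k$.

For $R\geq1$, set $u_R=(\<f\>*\rho_R)(0)$ and
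\[
D_R=\dist(u_R,\cR)+\big|(\cK(f,g)*\rho_R)(0)-\bar\cK(u_R,k)\big|.
\]
These functions are uniformly bounded, and continuous for $L^1_{loc}$
convergence. Therefore $\int D_R\,d\pi_n\to\int D_R\,d\pi$.
\medskip

{\bf Step 2. Large blocks.} Decompose the law of the medium and $f$ into ergodic
components. By Theorem~\ref{th:eq} and the ergodic theorem, there is a random
$\lambda\in\cR$ such that, $\pi$-almost surely as $R\to+\infty$,
\[
(\cJ(f)*\rho_R)(0)\to(\lambda,\bar F(\lambda)),\qquad
(\cJ(g)*\rho_R)(0)\to(k,\bar F(k)).
\]
By Proposition~\ref{prop:order}, either $f\geq g$, in which case $\lambda\geq k$,
or $f\leq g$, in which case $\lambda\leq k$. In both cases \eqref{ord} gives
$(\cK(f,g)*\rho_R)(0)\to\bar\cK(\lambda,k)$. Hence
\begin{equation}\label{DR}
\lim_{R\to\infty}\lim_{n\to\infty}\int D_R\,d\pi_n=0.
\end{equation}

{\bf Step 3. Conclusion.} The integral in \eqref{DR} is the mean over $B$ of the
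sum of the moduli of the two quantities in \eqref{block}, with $r_n=R\eps_n$. We
extract a diagonal subsequence over $k\in\cR_0$ and a sequence of boxes
exhausting $Q$, and let $R=R_n$ tend to infinity slowly enough. This gives
\eqref{block}. After a further extraction, $(\bar u^n)$ has a Young measure $\nu$.
It is supported in $\cR$ and satisfies \eqref{Klim}. The inequality
$\dv\cK(f^n,\phi^n_k)\leq0$ passes to the limit, which gives the entropy
inequality for $k\in\cR_0$. It extends to $k\in\cR$ by continuity, and to the gaps
by \eqref{gap}. \qed

\begin{theorem}[Homogenization]\label{th:cv}
Let $F$ be typical, which holds $\PP$-almost surely. Let $f^\eps$ solve
\eqref{bgk} or \eqref{visc} with data such that $\<f_0^\eps\>\wto u_0$, and let
$u$ be the entropy solution of \eqref{eff} with datum $u_0$. Assume one of the
following:
\begin{enumerate}
\item the data are prepared;
\item $d=1$;
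\item $\bar F$ is genuinely nonlinear;
\item $F$ is periodic in $x$ and $f_0^\eps=u_0M_1$.
\end{enumerate}
Then $u^\eps(t)\wto u(t)$ for all $t\geq0$, and $F(y/\eps,u^\eps)\wto\bar F(u)$.
In cases 1, 3 and 4, $u$ takes its values in $\cR$ and
\begin{equation}\label{strong}
f^\eps(y)-\phi_{u(y)}(y/\eps)\to0\quad\mbox{in }L^1_{loc}.
\end{equation}
\end{theorem}

Case 4 is essentially that of \cite{D1,D2}. We include it for use in
Section~\ref{sec:ex}.
\medskip

{\bf Proof:} In cases 1, 3 and 4 it is enough to show that every measure $\nu$
given by Theorem~\ref{th:loc} is $\delta_u$. Indeed, \eqref{Klim} then holds for
the whole family. With $k=0$ it gives $(u^\eps,J^\eps)\wto(u,\bar F(u))$, and the
weak limits follow from \eqref{JF} and equicontinuity in time. If $v\leq u\leq v'$
are simple functions as in \eqref{simple}, then
\[
\<|f^\eps-\phi_u^\eps|\>\leq\<|f^\eps-\phi_v^\eps|\>+\<\phi_{v'}^\eps-\phi_v^\eps\>
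\wto(u-v)+(v'-v),
\]
which proves \eqref{strong}.
\medskip

{\bf Case 1.} Test $\dv\cK(f^n,\phi^n_k)\leq0$ against a non-negative
$\varphi\in C_c^\infty(\overline Q)$. The field $\cK$ is bounded, up to the term
$\eps_n\nabla_x|f^n-\phi_k^n|$ in the viscous case, so \eqref{Klim} holds for such
test functions. With \eqref{prep} we get \eqref{gen} for $k\in\cR_0$, hence for
$k\in\cR$. Since $\nu$ is supported in $\cR$ and $u_0$ takes its values there,
\eqref{gap} gives \eqref{gen} for all $k$. By (a), $\nu=\delta_u$.
\medskip

{\bf Case 2.} Define the potential $U^\eps$ by
\[
\partial_xU^\eps=u^\eps,\quad\partial_tU^\eps=-J^\eps,\quad U^\eps(0,0)=0.
\]
These functions are equicontinuous. For \eqref{bgk} they are uniformly Lipschitz.
For \eqref{visc} they are $1$-Lipschitz in $x$ and solve a heat equation with
bounded source.

Given $\delta>0$, choose an indicator function $v_0$ such that
$|\int_0^x(u_0-v_0)|\leq\delta$ for all $x$. Let $g^\eps$ be the solution with
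datum $v_0M_1$, and $V^\eps$ its potential. By Case~1, $V^\eps$ converges locally
uniformly to the potential $V$ of the entropy solution with datum $v_0$. By (d)
and the comparison principle, the potential $U$ of $u$ satisfies
$|U-V|\leq\delta$. We claim that $W=U^\eps-V^\eps$ satisfies
\begin{equation}\label{macro}
\limsup_{\eps\to0}|W|\leq\delta\quad\mbox{locally uniformly.}
\end{equation}
Since $\delta$ is arbitrary, this gives $U^\eps\to U$, and the theorem follows by
differentiation.

Note that \eqref{macro} holds at $t=0$. For \eqref{visc} we have
$|\partial_tW-\eps\partial_x^2W|\leq L|\partial_xW|$. For every $\alpha>0$ and
small $\eps$, the maximum principle gives
$|W|\leq\delta+\alpha e^{(L+1)t}\cosh x$, which proves the claim.

For \eqref{bgk}, let $w=f^\eps-g^\eps$ and $\cK=\cK(f^\eps,g^\eps)$. After
rescaling, the right-hand side of \eqref{diss} carries a factor $1/\eps$.
Integration over backward cones of slope $c$ shows that
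$\<w^+\>\<w^-\>=O(\eps)$ in $L^1_{loc}(\overline Q)$. The same is true of
\[
\cK\cdot\nabla_yW=\<w\>\<\xi|w|\>-\<\xi w\>\<|w|\>
=2\<w^+\>\<\xi w^-\>-2\<w^-\>\<\xi w^+\>.
\]
The function $\Theta=(|W|-\delta)^+$ satisfies
$\dv(\Theta\cK)\leq|\cK\cdot\nabla_yW|$. Integrating again over cones, we get
$\Theta\<|w|\>\to0$ in $L^1_{loc}(\overline Q)$. Since
$|\nabla_y\Theta^2|\leq2(1+c)\Theta\<|w|\>$, every locally uniform limit of
$\Theta$ is constant. It vanishes at $t=0$, and \eqref{macro} follows.
\medskip

{\bf Case 3.} There are no gaps, so $\cR_0$ is dense in $[0,1]$. The fields
$\cK(f^n,\phi^n_k)*\rho_{r_n}$ are bounded and have non-positive divergence. By
Murat's lemma these divergences are precompact in $H^{-1}_{loc}(Q)$. By
\eqref{block} so is $\dv\bar\cK(\bar u^n,k)$, first for $k\in\cR_0$ and then for
all $k$ by uniform approximation. By (b), $\nu=\delta_v$ for some function $v$. By
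(c), $v$ has a strong trace at $t=0$, which is $u_0$ by weak equicontinuity.
Kruzhkov's uniqueness theorem gives $v=u$.
\medskip

{\bf Case 4.} For $k\in[0,1]$, let $g_k^\eps$ be the solution with datum $kM_1$. It
is periodic in $x$, with periods of order $\eps$ and mean density $k$ at all
times. When Theorem~\ref{th:loc} is applied to it, we thus have $\bar u^n\to k$.
This shows that $\cR=[0,1]$ and, by \eqref{Klim}, that
$g^\eps_k-\phi_k^\eps\to0$ in $L^1_{loc}$ for $k\in\cR_0$. Consequently
$\cK(f^n,g_k^n)$ also has the limit \eqref{Klim}. Its divergence is non-positive
and its first component equals $|u_0-k|$ at $t=0$. We obtain \eqref{gen} for a
dense set of $k$, hence for all $k$, and (a) applies. \qed
\medskip

{\bf Remark:} The proof of Case~2 applies in any dimension if the medium and the
data depend on $x$ only through $x_1$. The potentials, built with the first
component $J_1^\eps$ of the current, then converge to the viscosity solution of
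$\partial_tU+\bar F_1(\partial_{x_1}U)=0$.

\begin{corollary}[The inviscid equation]\label{cor:inv}
Let $d=1$ and suppose that almost every medium has the same modulus of continuity
$\omega$ in $y$, uniformly in $u$. There is a deterministic Lipschitz function
$\bar F^0$ with the following property. Almost surely, for every $U_0$ with
$0\leq U_0'\leq1$, the viscosity solutions of
\[
\partial_tU^\eps+F(t/\eps,x/\eps,\partial_xU^\eps)=0,\quad U^\eps(0)=U_0,
\]
converge locally uniformly to that of $\partial_tU+\bar F^0(\partial_xU)=0$,
$U(0)=U_0$.
\end{corollary}

When $F$ is smooth, $\partial_xU^\eps$ is the entropy solution of \eqref{scl}.
\medskip

{\bf Proof:} Let $U^{\eps,\alpha}$ be the solution with viscosity $\alpha^2\eps$,
where $\alpha\in\{1,\frac12,\frac13,\dots\}$. By Case~2, applied to the medium
$F(\alpha^2\,\cdot)$, it converges almost surely to the solution for an effective
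flux $\bar F^\alpha$. The function
\[
\sup_z\Big[U^\eps(t,z)-\frac{|x-z|^2}{2\alpha\eps}\Big]
\]
is within $\alpha\eps$ of $U^\eps$, its second derivative in $x$ is at least
$-1/(\alpha\eps)$, and the supremum is attained for $|x-z|\leq\alpha\eps$. It is
therefore a subsolution of the viscous equation up to the error
$\omega(\alpha)+\alpha$. Arguing in the same way with the inf-convolution, we get
\[
|U^\eps-U^{\eps,\alpha}|\leq\alpha\eps+(\omega(\alpha)+\alpha)t.
\]
With linear data, this shows that $\bar F^\alpha$ converges uniformly to some
$\bar F^0$ as $\alpha\to0$. For general data, let $\eps\to0$ and then
$\alpha\to0$. \qed

\section{A medium with no homogenized limit}\label{sec:ex}

In this section $d=2$, $L=3$, and
\begin{equation}\label{layer}
F=\big(b(x_1)A(u),G(u)\big),\quad A(u)=u(\tfrac12-u)^+,\quad G(u)=(2u-1)^+,
\quad|b|\leq1.
\end{equation}
The datum is $f_0=u_0M_1$, where $u_0=1$ for $x_2<0$ and $u_0=\frac14$ for
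$x_2>0$. We fix a non-negative $\varphi\in C^\infty_c(Q)$ of integral $1$,
supported in $\{\frac43t<x_2<2t\}$, and set
\[
I(b,\eps)=\int_Q\varphi\,u^\eps\,dy.
\]

\begin{theorem}\label{th:ex}
For each of the equations \eqref{bgk} and \eqref{visc}, there is a stationary
ergodic coefficient $b$ such that, for every realization,
\[
\liminf_{\eps\to0}I(b,\eps)\leq\frac14,\qquad
\limsup_{\eps\to0}I(b,\eps)\geq\frac12.
\]
In particular $u^\eps$ has no limit in the sense of distributions.
\end{theorem}

The idea is that, at certain scales, the medium separates the state $\frac14$ into
lanes of densities $0$ and $\frac12$. In the latter the front travels at speed $2$
instead of $\frac43$.

Let $S$ solve $S'=\kappa A(S)$, $S(0)=\frac14$. It increases from $0$ to
$\frac12$. If $b=P'$, then for both equations
\begin{equation}\label{S}
f=S(P(x_1)+C),\quad C\in\R,
\end{equation}
is an entire solution with $J=0$. For $k\geq\frac12$, $M(y,k,\xi)$ does not depend
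on $y$ and is a solution with $J=(0,G(k))$. If $P$ is periodic, these solutions
provide equilibria of all positive densities, and $\bar F=(0,G)$. The entropy
solution with datum $u_0$ is then a shock of speed $\frac43$. By Case~4 of
Theorem~\ref{th:cv},
\begin{equation}\label{quarter}
I(P',\eps)\to\tfrac14\quad\mbox{if $P$ is periodic.}
\end{equation}
This is uniform over the translates of $P$, since translating $P$ by at most a
period amounts to translating $\varphi$ by $O(\eps)$.

\begin{proposition}\label{prop:lanes}
Let $P$ be even and periodic, and let $\delta>0$ satisfy
$\|P'\|_\infty+\delta\leq1$. For $\ell$ a multiple of the period of $P$, set
$P_\ell=P+\delta\dist(\cdot,2\ell\Z)$. For every $\theta>0$ there are $\ell$ and
$\eps<\theta$ such that $I(b,\eps)\geq\frac12-\theta$ for all translates $b$ of
$P_\ell'$.
\end{proposition}

{\bf Proof:} We let $\ell\to+\infty$, and we shall take $\eps=1/(K\ell)$ with $K$
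large but fixed.
\medskip

{\bf Step 1. A positive current.} Let $\bar A$ be the first component of the
effective flux of the periodic medium $b=P'+\delta$. We show that $\bar A(k)>0$
for $0<k<\frac12$. We know that $\cR=[0,1]$ for this medium. By
Theorem~\ref{th:eq}, the equilibrium $\phi_k$ is independent of $(t,x_2)$,
periodic in $x_1$, and lies between $0$ and $\phi_{1/2}=\frac12$. The solution
$\sigma=S(P(x_1)+\delta x_1)$ tends to $0$ as $x_1\to-\infty$ and to $\frac12$ as
$x_1\to+\infty$, so $\phi_k$ and $\sigma$ are not ordered. By
Propositions~\ref{prop:cauchy} and~\ref{prop:rig}, the $x_1$-component of
$\cK(\phi_k,\sigma)$ is a non-increasing, non-constant function of $x_1$.
Translating by multiples of the period and using \eqref{ord}, we find that its
limits are $\bar A(k)$ at $-\infty$ and $-\bar A(k)$ at $+\infty$. Hence
$\bar A(k)>0$.
\medskip

{\bf Step 2. Formation of lanes.} From now on we consider the medium $P_\ell'$ and
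the equation with parameter $1/\ell$, whose coefficients are $2$-periodic in $x_1$.
Let $w$ be the solution with datum $M_1/4$. It does not depend on $x_2$, and
$0\leq w\leq\frac12$ since $M_1\leq\frac32$. The problem is invariant under the
reflection $(x_1,\xi_1)\mapsto(-x_1,-\xi_1)$. With conservation of mass, this
shows that the potential of $w$ equals $0$ at $x_1=0$ and $\frac14$ at $x_1=1$,
for all times. Let $W$ be a locally uniform limit of these potentials as
$\ell\to+\infty$.

The function $W$ is a viscosity solution of
$\partial_tW+\bar A(\partial_{x_1}W)=0$ for $0<x_1<1$. To see this near a given
point, restart the evolution at a slightly earlier time, with the same data and
with the medium $P'+\delta$ everywhere. By \eqref{cone} the limit of $\cJ(w)$ near
that point is unchanged, and the remark after Theorem~\ref{th:cv} applies.

Let $\eta>0$. Choose $\Psi\in C^1([0,1])$ such that
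\[
\Psi(0)=0,\quad\Psi(\tfrac12)\leq\eta,\quad\Psi(1)=\tfrac14,\quad0<\Psi'<\tfrac12,
\]
and set $j=\min\bar A(\Psi')>0$ and $t_1=1/j$. The function $\Psi+1-jt$ is a
supersolution on $[0,t_1]\times[0,1]$, and it dominates $W$ at $t=0$ and at
$x_1=0,1$. Therefore $W(t_1,\frac12)\leq\eta$.

Let $\Lambda=\{x_1;\ \dist(x_1,2\Z)>\frac12\}$ and
$\sigma_\ell=S(P_\ell(\ell x_1)-\delta\ell/2)$. By \eqref{S}, $\sigma_\ell$ is a
stationary solution, and it converges a.e.\ to $\frac12\1_\Lambda$. Since
$0\leq w\leq\frac12$ and $w$ has mass $\frac14$ on $[0,1]$, we have proved that
\begin{equation}\label{lanes}
\limsup_{\ell\to\infty}\int_0^1\<|w(t_1)-\sigma_\ell|\>\,dx_1\leq2\eta.
\end{equation}

{\bf Step 3. Propagation in the lanes.} Let $f$ be the solution with datum
$u_0M_1$. This datum is invariant under dilations, so
\[
I\big(P_\ell',1/(K\ell)\big)=I_K(f),\quad\mbox{where }
I_K(f)=K^{-3}\int_Q\varphi(y/K)\<f\>\,dy.
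\]
Let $g$ be the solution for $t\geq t_1$ which, at time $t_1$, equals $M_1$ for
$x_2<0$ and $\sigma_\ell$ for $x_2>0$. By \eqref{cone}, $f(t_1)$ is asymptotically
equal to $M_1$ for $x_2<-ct_1$ and to $w(t_1)$ for $x_2>ct_1$. Using
\eqref{lanes} and \eqref{cone} again, we get, for $K$ large,
\[
\limsup_{\ell\to\infty}|I_K(f)-I_K(g)|\leq C(\eta+t_1/K),
\]
where $C$ depends only on $\varphi$ and $c$.

By comparison $g\geq\sigma_\ell$. For $x_1\in\Lambda$, the flux \eqref{layer}
evaluated at $\<g\>$ thus differs from $(0,2\<g\>-1)$ by a term which tends to $0$
a.e. By \eqref{JF}, every weak limit $v$ of $\<g\>$ satisfies
$\partial_tv+2\partial_{x_2}v=0$ there. Hence $v=1$ for $x_1\in\Lambda$ and
$x_2<2(t-t_1)$. For $K$ large, the last inequality holds on the support of
$\varphi(\cdot/K)$. Since $v\geq0$ everywhere,
\[
\liminf_{\ell\to\infty}I_K(g)\geq\int_Q\varphi(y)\1_\Lambda(Kx_1)\,dy
=\frac12+O(1/K).
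\]
Finally, a translation of $P_\ell$ amounts to a translation of $\varphi$ by at
most $2/K$. We conclude by choosing $\eta$, then $K$, then $\ell$. \qed
\bigskip

{\bf Proof of Theorem~\ref{th:ex}:} Start with $P^0=0$ and $\delta_1=\frac12$.
Given $P^{n-1}$ and $\delta_n$, Proposition~\ref{prop:lanes} provides
\[
P^n=P^{n-1}+\delta_n\dist(\cdot,2\ell_n\Z),
\]
where $\ell_n$ is a multiple of $2\ell_{n-1}$ (with $\ell_0=1$), and
$\eps_n<1/n$. Then \eqref{quarter} provides $\eps_n'<1/n$. For all translates $b$
of $(P^n)'$ we have
\[
I(b,\eps_n)\geq\frac12-\frac1n,\qquad I(b,\eps_n')\leq\frac14+\frac1n.
\]
By Proposition~\ref{prop:cauchy} we can choose $\delta_{n+1}\leq\delta_n/2$ so
small that a change of $b$ by at most $2\delta_{n+1}$ in $L^\infty$ changes these
two numbers by at most $1/n$.

Let $\mathbb G$ be the closure of the diagonal image of $\R$ in the compact group
$\prod_n\R/2\ell_n\Z$, with its Haar measure. Translations by $\R$ preserve this
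measure, and they are ergodic because they form a dense subgroup. For
$z\in\mathbb G$, set
\[
b_z(x_1)=\sum_{n\geq1}\delta_n\frac{d}{dx_1}\dist(x_1+z_n,2\ell_n\Z).
\]
This coefficient is stationary ergodic and $|b_z|\leq1$. Its $n$-th partial sum is
a translate of $(P^n)'$, and the remainder is bounded by $2\delta_{n+1}$. Thus
$I(b_z,\eps_n)\geq\frac12-\frac2n$ and $I(b_z,\eps_n')\leq\frac14+\frac2n$ for all
$n$ and all $z$. \qed

\end{document}
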